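# Interaction-enhanced integer quantum Hall effect with disorder: the many-body phase boundary to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hubbard repulsion and on-site disorder cooperate to turn a band insulator into an integer quantum Hall insulator. For the spinful Harper-Hofstadter-Hatsugai model with weak interaction $U$ and weak disorder $W$, we construct the phase boundary as an asymptotic series in $U$ and $W^2$. Outside a window narrower than any fixed power of the couplings, the exact many-body ground state is gapped and has Chern number 2 or 0. This holds for typical samples up to a stretched-exponentially large size. For arbitrarily large samples, where rare regions can close the gap, the Středa response equals the same integer up to a stretched-exponentially small error. No mean-field approximation is made.

---

Disorder and interactions can create a quantum Hall effect as well as destroy one. A random potential can invert a band gap and produce a topological Anderson insulator [1,2]. Repulsion can enlarge the topological region of a clean Chern insulator [3]. Zheng, Qin and Hofstetter [4] combined the two in the spinful Harper-Hofstadter-Hatsugai model (HHHM) [5]. From dynamical mean-field theory on finite supercells and a lowest-order effective medium theory (EMT), they concluded that repulsion helps weak disorder to induce the integer quantum Hall effect. Related questions have since been studied numerically in the interacting Haldane model [6].

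Proofs have so far treated the two mechanisms separately. With translation symmetry, interacting transition lines have been constructed by renormalization group methods [3,7], which also reach semimetals in quasi-periodic potentials [8]. Without interactions, Bal has established the topological Anderson phase of continuum models at the level of the Born mass, including infinite random samples [9]. Many-body stability theorems [10,11] either assume a gap or need a perturbation that is small compared with the unperturbed gap. They do not establish a phase that the perturbation itself creates. In the regime of interest, $U$ is comparable with that gap and $W$ is much larger.

In this letter we prove the weak-coupling prediction of Ref. [4] for the full many-body problem, and we locate the transition to all orders in both couplings. To our knowledge, this is the first proof of a quantum Hall phase induced jointly by interaction and random disorder. Complete derivations are in the supplementary.

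On an $L\times L$ torus with $L$ even, the Hamiltonian is

$$\hat H=\sum_{\sigma}\hat c_\sigma^\dagger(h_\Lambda+Wv-\mu)\hat c_\sigma+U\sum_x(\hat n_{x\uparrow}-\tfrac12)(\hat n_{x\downarrow}-\tfrac12), \tag{1}$$

$$h_\Lambda=-2t_x\sin k_1+4it_zS\cos k_1\sin k_2+S(\Lambda-2t_y\cos k_2). \tag{2}$$

Here $S=(-1)^{x_1}$, and $e^{-ik_1},e^{-ik_2}$ are the lattice translations. Equation (2) is the $\pi$-flux HHHM of Ref. [4] after the gauge change $\hat c_x\to i^{x_1}\hat c_x$. We fix $t_x,t_z>0$ and set $t_y=\hbar=e=1$. The $v_x\in[-1,1]$ are independent, with a common symmetric law. The uniform law, with $\mathbb Ev^2=1/3$, is the case of Ref. [4].

The three terms of Eq. (2) anticommute. In the two-site cell, $h_\Lambda=\mathbf d\cdot\boldsymbol\tau$ with

$$\mathbf d=(-2t_x\sin k_1,\ -4t_z\cos k_1\sin k_2,\ \Lambda-2\cos k_2),\qquad E=|\mathbf d|.$$

At $\Lambda=2$ there is one Dirac point, at $\mathbf k=0$. We write $\langle\cdot\rangle_{\rm BZ}$ for the Brillouin zone average at $\Lambda=2$.

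Through Peierls phases we allow boundary twists $\boldsymbol\theta$ and an additional uniform field $B$, with $BL^2\in2\pi\mathbb Z$. The Hall conductance is $\sigma_H=\chi/2\pi$, where $\chi$ is the Chern number of the many-body ground state over the torus of twists [12]. Signs are chosen so that the free model has $\chi=2$ for $|\Lambda|<2$, with a density that increases with $B$. It has $\chi=0$ for $\Lambda>2$.

**Theorem 1.** *Let $\varepsilon=|U|+W^2$. There is a formal power series in $U$ and $W^2$,*

$$\Lambda_c=2+\frac U2\Big\langle\frac{d_z}{E}\Big\rangle_{\rm BZ}+W^2\,\mathbb Ev^2\Big\langle\frac{d_z}{E^2}\Big\rangle_{\rm BZ}+\cdots, \tag{3}$$

*with the following property. Let $\Lambda^{(n)}$ be its truncation at degree $n\ge1$, and put $m=\Lambda-\Lambda^{(n)}$ and $R=\lceil\varepsilon^{-n-1}\rceil$. For each $n$ there are $c,\kappa,n'>0$ such that, for all small enough $\varepsilon$ and all $L>4R$:*

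*(a) Each site is classified as regular or irregular by the values of $v$ within distance $R$ of it. It is irregular with probability at most $\exp(-\varepsilon^{-\kappa})$.*

*(b) Suppose that all sites are regular, and that*

$$\varepsilon^n\le|m|\le1,\qquad|\mu|\le\varepsilon|m|,\qquad|B|\le\varepsilon^{n'}. \tag{4}$$

*Then, for every twist, $\hat H$ has a unique ground state in Fock space, with a gap of at least $c|m|$. At $B=0$ its Chern number is $\chi=2$ for $m<0$ and $\chi=0$ for $m>0$. Its particle number is $L^2(1+\chi B/2\pi)$.*

A random sample satisfies the hypothesis of (b) with probability at least $1-L^2\exp(-\varepsilon^{-\kappa})$. Periodic repetition preserves regularity, so the gap also holds uniformly for the repeated supercells used in Ref. [4].

Write the two displayed corrections in Eq. (3) as $a_UU+a_WW^2$. Both coefficients are positive, because $d_z=2-2\cos k_2\geq0$. Taking $n=2$ shows that the transition lies at

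$$\Lambda=2+a_UU+a_WW^2+O(\varepsilon^2).$$

The EMT line of Ref. [4] is therefore asymptotically exact. To see the cooperation, take $\Lambda=2+\Delta$ with $\Delta>0$ small, and choose $a_UU=a_WW^2=2\Delta/3$. *With only the interaction, or only the disorder, the system has $\chi=0$. With both, it has $\chi=2$.* Attraction moves the boundary the opposite way.

An infinite random sample may contain irregular sites, and it need not have a gap. For example, at $U=0$ with uniform disorder, zero lies in its spectrum as soon as $W\ge|\Lambda-2|$. The integer $\chi$ still controls the Středa response [13].

**Theorem 2.** *Let $\varepsilon,m,B$ be as in Theorem 1, let $\mu=0$, and make no regularity assumption. After decreasing $\kappa$, for every $L>4R$ and any choice of ground state, the particle number $\hat{\mathcal N}$ satisfies*

$$\mathbb E\Big\langle\Big|\frac{\hat{\mathcal N}}{L^2}-1-\frac{\chi B}{2\pi}\Big|\Big\rangle\le\exp(-\varepsilon^{-\kappa}). \tag{5}$$

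Thus, in the thermodynamic limit, $2\pi$ times the slope of the mean density between fields $0$ and $\varepsilon^{n'}$ equals $\chi$ up to a stretched-exponentially small error.

The proof rests on two facts of power counting. The interaction is irrelevant at a two-dimensional Dirac point. The random potential, averaged over a length $1/\lambda$, has size $W\lambda$, which is small compared with the kinetic energy $\lambda$. Only the disorder-averaged mass grows as a power of the length, and $\Lambda_c$ is chosen to cancel it.

We estimate finitely many orders of perturbation theory in probability, and then bound the entire remainder deterministically. This division is borrowed from renormalization group treatments of stochastic differential equations [14]. The fermionic estimates come from Refs. [10,15,16].

In summary, the enhancement of the quantum Hall effect by repulsion in a weakly disordered system is a property of the exact ground state, and its phase boundary is sharp to all orders. The results concern weak coupling only, and they do not resolve the window $|m|<\varepsilon^n$. For infinite independent disorder we obtain Eq. (5), but neither localization nor exact quantization of the dc Kubo conductivity.

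---

# Supplementary for "Interaction-enhanced integer quantum Hall effect with disorder"

Put $g=\sqrt\varepsilon$ and $N=2n$, so that $g^N\le|m|\le1$. Let $h$ be $h_{2+m}$ with its Peierls phases. We work at inverse temperature $\beta>4R$. Points of space-time are $X=(\tau,x)$, with $|X|=|\tau|+|x|$. Spin and field labels are implicit.

The scales are $\lambda_j=M^{-j}$, where $M\geq 2$ is a power of 2 that is fixed in Sec. III. Let $J$ be the largest $j$ with $\lambda_j\ge|m|$. Constants $C,c$ may depend on $N$, $M$, the hoppings, the law of $v$, and the decay rate $A$ under consideration. They do not depend on $g,m,j,L,\beta,\boldsymbol\theta,B$ or the sample.

## I. Scale decomposition

**Heat kernel:** Consider first the plane with $B=0$, allowing $m=0$. In the reduced zone, $E(\mathbf k)^2\ge c(m^2+|\mathbf k|^2)$. For bounded $\boldsymbol\eta$,

$${\rm Re}\,E(\mathbf k+i\boldsymbol\eta)^2\ge\tfrac12E(\mathbf k)^2-C|\boldsymbol\eta|^2.$$

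Shifting the momentum contour by $|\boldsymbol\eta|=A/\sqrt s$ gives, for any $A$, $s\ge1$ and $r=0,1$,

$$|h^re^{-sh^2}(x,y)|\le Cs^{-1-r/2}\,e^{-csm^2-A|x-y|/\sqrt s}. \tag{S1}$$

The same integral shows that a derivative in $m$ costs a factor $\sqrt s$, and that a lattice difference within a sublattice costs $1/\sqrt s$. For $s\le1$, the kernel and its $m$ derivative are $O(e^{-A|x-y|})$.

In the symmetric gauge centered at $y$, the field changes the entries of $h$ near $x$ by $O(|B|(1+|x-y|))$. Conjugation by $e^{\eta|x-y|}$ changes a finite-range self-adjoint operator by $O(\eta)$. The real part of its square is then at least $-C\eta^2$, so the conjugated heat semigroup has norm at most $e^{Cs\eta^2}$. By Duhamel's formula, the field therefore changes the kernel in (S1) by at most

$$C|B|(1+s)^{3/2}e^{-A|x-y|/\sqrt{1+s}}. \tag{S2}$$

Set $s_*=C_*/m^2$. For large $n'$, (S2) preserves (S1) for $s\le2s_*$, for both the massive and the massless operator. For large $C_*$, the massive kernel $e^{-s_*h^2}$ has Schur norm at most $1/2$ with weight $e^{|x-y|/\sqrt{s_*}}$. The semigroup property then extends (S1) to $s\geq s_*$, with $A/\sqrt s$ replaced by $c|m|$. In particular, $h$ has a gap of order $|m|$.

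On the space-time torus, kernels are sums over images with phases. Since $L,\beta\gg1/|m|$, the bounds keep their form.

**Covariances:** With $D=\omega^2+h^2$, the free covariance is

$$G=(h-i\omega)^{-1}=(h+i\omega)\int_0^\infty e^{-sD}ds .$$

At equal times this integral gives the mean of the two one-sided limits. The vertex $U\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow$ therefore represents the interaction in Eq. (1) exactly.

Put $s_0=0$ and $s_j=\lambda_j^{-2}$ for $j\geq1$. Define

$$P_j=e^{-s_jD/4},\qquad Q_{ij}=P_i^{-1}P_j,\qquad\Gamma_j=(h+i\omega)\int_{s_j}^{s_{j+1}}e^{-(s-s_j/2)D}ds,$$

with upper limit $\infty$ when $j=J$. Then $G=\sum_{j\le J}P_j\Gamma_jP_j$. Multiplying (S1) by the Gaussian kernel of $e^{-s\omega^2}$ gives, for any $A$,

$$\begin{aligned}|\Gamma_j(X,Y)|&\le C\lambda_j^2e^{-A\lambda_j|X-Y|}&&(j<J),\\ |Q_{ij}(X,Y)|&\le C\lambda_j^3e^{-A\lambda_j|X-Y|}&&(i<j\le J).\end{aligned} \tag{S3}$$

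For $\Gamma_0$ we also used $\int_0^1|\tau|s^{-3/2}e^{-\tau^2/4s}ds\le Ce^{-A|\tau|}$. We record three further facts.

- The constant for $Q_{ij}$ is independent of $M$, since $\frac34s_j\le s_j-s_i\le s_j$.
- $\Gamma_J$ obeys the first bound with $A\lambda_j$ replaced by $c|m|$.
- For $j<J$, setting $m=0$ in $h$ changes $\Gamma_j$ and $Q_{j,j+1}$ by kernels that obey (S3) with an extra factor $|m|/\lambda_j$.

Each $\Gamma_j$ has a determinant bound $\gamma\lambda_j$, for a constant $\gamma$. This means that

$$\big|\det[\langle e_a,e'_b\rangle\Gamma_j(X_a,Y_b)]_{a,b\le p}\big|\le(\gamma\lambda_j)^{2p}$$

for all unit vectors $e_a,e_b'$. For $j\ge1$ it follows from Gram's inequality, because the operator $|\Gamma_j|$ satisfies

$$|\Gamma_j|(X,X)\le C\int_{s_j/2}^\infty s^{-1/2}e^{-sD/2}(X,X)\,ds\le C\lambda_j^2 .$$

For $j=0$, we use that the time-ordered covariance of any self-adjoint $h$ has determinant bound 2 [10,16]. It differs from $\Gamma_0$ by the part $s\ge s_1$ and by $\frac12\delta_{xy}\mathbf 1_{\tau=\tau'}$. Both have Gram form, and determinant bounds add by Laplace expansion.

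**One integration step:** Let $F=\sum_{l\ge2}F_l$ be an even Grassmann function. Its antisymmetric $l$-leg kernels $f_l$ may contain delta functions in time. Define

$$|F_l|_\xi=\sup_{X_1}\int|f_l|\,e^{\xi\,{\rm diam}(X_1,\dots,X_l)}dX_2\cdots dX_l,\qquad\|F\|_j=\lambda_j^{-3}\sum_l(4\gamma\lambda_j)^l|F_l|_{\lambda_j}.$$

We call $X_1$ the anchor. Dropping constants, set

$$\mathcal T_jF(\psi)=-\log\int d\mu_{\Gamma_j}(\phi)\,e^{-F(\phi+\psi)},\qquad\mathcal R_jF(\psi)=\mathcal T_jF(Q_{j,j+1}\psi).$$

Spectator fields, which are neither integrated nor convolved with $Q$, are allowed.

Let $\alpha$ be the $L^1$ norm of $\Gamma_j$ with weight $e^{\xi|X-Y|}$. The tree-determinant formula [15] bounds the term $\mathcal T_j^{(p)}$ of degree $p$ in $F$ by

$$\sum_l(\gamma\lambda_j)^l|(\mathcal T^{(p)}_jF)_l|_\xi\le\Big(\frac{\alpha}{\gamma^2\lambda_j^2}\Big)^{p-1}\Big[\sum_l(4\gamma\lambda_j)^l|F_l|_\xi\Big]^p, \tag{S4}$$

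and likewise for $p$ different arguments. To check the constant, note that there are $(p-2)!/\prod_a(d_a-1)!$ trees with degrees $d_a$. A leg outside the tree is either external or in the determinant. An $l$-leg vertex thus contributes $\sum_dd\binom ld2^{l-d}=l3^{l-1}\le4^l$.

For $j<J$ and $\xi=\lambda_j$, we have $\alpha\le C/\lambda_j$. Let $C_Q\ge1$ bound the $L^1$ norm of $Q_{j,j+1}$ with weight $e^{\lambda_{j+1}|X-Y|}$. Convolving the legs and passing to $\|\cdot\|_{j+1}$ multiplies an $l$-leg term by at most $M^3(4C_Q/M)^l$. This is at most $16C_Q^2M$ if $M\ge4C_Q$.

Hence $\mathcal R_j$ is analytic on a ball $\|F\|_j<c$, and on that ball

$$\|\mathcal R_jF-\mathcal R_jF'\|_{j+1}\le KM\|F-F'\|_j,\qquad K=32C_Q^2. \tag{S5}$$

The constant $K$ does not depend on $M$.

## II. Perturbation theory and the critical line

In this section $m=B=0$, space-time is $\mathbb R\times\mathbb Z^2$, and all $j\ge0$ are allowed. With $u=U/g^2$ and $w=W/g$, define

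$$\mathcal B_0=\int d\tau\sum_x\Big[\zeta wv_x\bar\psi\psi+\zeta^2u\,\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow+\sum_{r\ge1}\nu_r\zeta^rS_x\bar\psi\psi\Big],\qquad\mathcal B_{j+1}=\mathcal R_j\mathcal B_j. \tag{S6}$$

These are formal series in $\zeta$, and the counterterms $\nu_r$ will be chosen below. Let $b_{jrl}$ be the $l$-leg coefficient of $\zeta^r$ in $\mathcal B_j$. It is a polynomial in $v$, and it vanishes for $l>r+2$.

**Two graph estimates:** Consider a connected graph with lines $\Gamma_j$ and $l$ external legs. Suppose its vertices have $l_a$ legs and norms at most $y_a\lambda_j^{3-l_a}$. Bound the lines of a spanning tree in $L^1$, by $C/\lambda_j$, and the other lines pointwise, by $C\lambda_j^2$. This gives

$$|{\rm graph}|_{\lambda_j}\le C\lambda_j^{3-l}\prod_ay_a. \tag{S7}$$

Alternatively, expand a kernel of scale $j$ down to bare vertices, counting the $Q$'s as lines. There are at most $C(1+j)^C$ graphs with scale labels, and every line decays at rate $3\lambda_j$. For every sample, the configurations with total line length greater than $\rho$ therefore contribute at most

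$$C\lambda_j^{-C}e^{-\lambda_j\rho} \tag{S8}$$

to $|\cdot|_{\lambda_j}$. For $j\le J$, both estimates also hold on the torus and with the field.

**Moment bounds:** Let $[F]_{p,j}$ be the norm $|F|_{\lambda_j}$ with the modulus of the kernel replaced by its $L^p$ norm over the disorder. We write $Y\prec Z$ if $Y\le C(p(1+j))^CZ$ for all $j\ge0$ and $p\ge2$, where $C$ may depend on $r$.

**Lemma.** *Real counterterms $\nu_r$ can be chosen so that $[b_{jrl}]_{p,j}\prec\lambda_j^{3-l}$ for all $r$ and $l$.*

*Proof.* We use induction on increasing $r$ and, at fixed $r$, on decreasing $l$. The case $j=0$ is immediate once $\nu_r$ is known to be finite.

Let $q_i$ be the $(r,l)$ coefficient of $\mathcal T_i\mathcal B_i-\mathcal B_i$. Its graphs have vertices of lower order, or a single vertex of order $r$ with more than $l$ legs. In particular, $q_i$ does not involve $\nu_r$. The induction hypothesis, Hölder's inequality and (S7) give

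$$[q_i]_{p,i}\le C(p(1+i))^C\lambda_i^{3-l}.$$

Let $\Pi_{ij}$ convolve every leg with $Q_{ij}$. Iterating (S6) gives

$$b_{jrl}=\Pi_{0j}b_{0rl}+\sum_{i<j}\Pi_{ij}q_i .$$

For $l\ge4$ the sum is geometric, and the claim follows. For $l=2$, we treat fluctuations and means separately.

*Fluctuations.* Let $q$ be $q_i$, or the bare term with $i=0$. From $q(X',Y')$ delete all monomials in $v$ that contain a site farther than $\rho=C(1+j)/\lambda_i$ from $x'$. By (S8), this changes the norm by at most $\lambda_j$. Let $\tilde q$ be what remains, minus its mean. Then $[\tilde q]_{p,i}\prec\lambda_i$.

Write $(Q_{ij}\tilde qQ_{ij})(X,Y)=\sum_{x'}Z_{x'}$, where

$$Z_{x'}=\int d\tau'dY'\,Q_{ij}(X,X')\,\tilde q(X',Y')\,Q_{ij}(Y',Y).$$

Use (S3) with $A=4$ on the left and $A=2$ on the right. Since $2\lambda_j\le\lambda_i$,

$$\|Z_{x'}\|_p\le C\lambda_j^5\,[\tilde q]_{p,i}\,e^{-\lambda_j|x-x'|-2\lambda_j|X-Y|}.$$

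The $Z_{x'}$ are centered, and they split into $O(\rho^2)$ families of independent variables. Apply the Marcinkiewicz-Zygmund inequality within each family and Cauchy-Schwarz across families:

$$\Big\|\sum_{x'}Z_{x'}\Big\|_p\le C\sqrt p\,\rho\Big(\sum_{x'}\|Z_{x'}\|_p^2\Big)^{1/2}\le C\sqrt p\,\rho\,\lambda_j^4\,[\tilde q]_{p,i}\,e^{-2\lambda_j|X-Y|}.$$

Integration over either endpoint gives $[\Pi_{ij}\tilde q]_{p,j}\le C\sqrt p\,\rho\lambda_j[\tilde q]_{p,i}\prec\lambda_j$. The sum over $i$ costs only a factor $1+j$.

*Means.* The kernel $\mathbb Eq_i$ is spin independent and invariant under translations of the two-site cell. Its value at $(\omega,\mathbf k)=0$ is a $2\times2$ matrix. Three symmetries preserve every $\Gamma_j$, every $P_j$ and the law of the bare action.

1. Inversion $x\to-x$ followed by $S$ commutes with $h$. It acts as $\tau_z$ at $\mathbf k=0$, so the matrix is diagonal.
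2. With $T=e^{-ik_1}$, Eq. (2) gives $T\bar hT^{-1}=-h$, where the bar is complex conjugation. The corresponding particle-hole map preserves the interaction and $\bar\psi S\psi$. It sends $v$ to a translate of $-v$, and a quadratic kernel $q$ to $-Tq^{\rm T}T^{-1}$. So the matrix is traceless.
3. Hermitian conjugation combined with $\tau\to-\tau$ makes the matrix Hermitian.

The matrix is therefore $\delta_i\tau_z$, with $\delta_i$ real and $|\delta_i|\le C(1+i)^C\lambda_i$. We define

$$\nu_r=-\sum_{i\ge0}\delta_i. \tag{S9}$$

Since $h^2$ is a scalar in Bloch space, $Q_{ij}$ commutes with all kernels that are invariant under cell translations. If such a kernel $f$ vanishes at $(\omega,\mathbf k)=0$, it acts on $Q_{ij}^2$ through differences. The gradient of $Q_{ij}^2$ has weighted norm $O(\lambda_j)$, and the first moment of $f$ is $O(|f|_{\lambda_i}/\lambda_i)$. Hence

$$|Q_{ij}^2f|_{\lambda_j}\le C(\lambda_j/\lambda_i)|f|_{\lambda_i}.$$

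Apply this to $f=\mathbb Eq_i-\delta_iS$ and to $f=\delta_i(1-P_i^2)S$. It shows that

$$\mathbb Eb_{jr2}=\Big(\nu_r+\sum_{i<j}\delta_i\Big)P_j^2S$$

up to an error $\prec\lambda_j$. By (S9), the bracket is also $\prec\lambda_j$. ∎

**Critical line:** The bracket above is the averaged two-leg coefficient at zero momentum, computed with the covariance $(h+i\omega)\int_0^{s_j}e^{-sD}ds$. Equation (S9) says that it tends to zero as $j\to\infty$. The cutoffs $s_j$ for any allowed $M$ form a subsequence of those for $M=2$. So $\nu_r$ does not depend on $M$.

The symmetry $v\to-v$ removes odd powers of $w$, and $\nu_r=0$ for odd $r$. Thus

$$\Lambda_c=2+\sum_r\nu_rg^r$$

is a series in $U$ and $W^2$. At order $g^2$ there are two graphs. The Hartree graph is $-UG(X,X)=-\frac U2S_x\langle d_z/E\rangle_{\rm BZ}$. The Born graph is $-W^2\mathbb Ev^2\,h^{-1}(x,x)=-W^2\mathbb Ev^2S_x\langle d_z/E^2\rangle_{\rm BZ}$. Cancelling them gives Eq. (3).

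**Regular sites:** Set $\delta=1/(4N+4)$. Anchor $b_{jrl}$ at the site $x$, and delete the monomials that contain a site farther than $R$ from $x$. Call $x$ *regular* if the resulting integrals in the definition of $|\cdot|_{\lambda_j}$ are at most $g^{-\delta}\lambda_j^{3-l}$. This is required for all $r\le N$, all $l$, and all $j$ with $\lambda_j\ge g^N$.

For these $j$ we have $\lambda_jR\ge g^{-2}$, so by (S8) the deleted part is smaller than any power of $g$. By the Lemma and Minkowski's inequality, each integral, divided by $\lambda_j^{3-l}$, has $L^p$ norm at most $C(p\log g^{-1})^C$.

Take $p=g^{-3\kappa}$, with $\kappa$ so small that this norm is below $g^{-\delta}/e$. By Markov's inequality, each condition fails with probability at most $e^{-p}$. There are $O(\log g^{-1})$ conditions, which proves Theorem 1(a).

## III. Spectral gap and Hall conductance

Fix $M\ge\max(4C_Q,K^{4N})$, and assume that all sites are regular.

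**Approximate flow on the torus:** From now on, $\mathcal B_j$ denotes the flow (S6) truncated at order $\zeta^N$ and computed with the actual $L,\beta,\boldsymbol\theta,B$, but with the massless $h$. Let $b_{jr}$ be its coefficient of $\zeta^r$. We claim that

$$\|b_{jr}\|_j\le Cg^{-\delta}\qquad(j\le J,\ r\le N). \tag{S10}$$

Fix an anchor, and write every line as a sum over images. By (S8), configurations of total length greater than $R$ are smaller than any power of $g$. The others cannot wind around the torus, so they lift to the plane.

In the plane the twist is a pure gauge. In the symmetric gauge centered at the anchor, (S2) shows that the field changes these configurations by $O(|B|R^C)$ in total. This is below $g^N$ for large $n'$. Up to these errors and phases on its legs, the kernel equals the one in the definition of regularity. This proves (S10).

**Exact flow:** Put $\zeta=zg$ with $|z|\le2$. Let $\mathcal A$ be $\mathcal B_0$ plus the term $-z\mu\int d\tau\sum_x\bar\psi\psi$. For real $z$, the action $\mathcal A$ and the massive covariance $G$ describe Eq. (1) with parameters

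$$z^2U,\qquad zW,\qquad z\mu,\qquad\Lambda(z)=2+m+\sum_{r\le N}\nu_r(zg)^r .$$

The value $z=1$ is the system of Theorem 1. The value $z=0$ is the free model with mass $m$.

Introduce a spectator field $\eta$, and define, with the massive covariances,

$$\mathcal A_0(\psi,\eta)=\mathcal A(\psi+|m|\eta),\qquad\mathcal A_{j+1}=\mathcal R_j\mathcal A_j .$$

Let $e_j=\|\mathcal A_j-\mathcal B_j\|_j$. By Eq. (4), $e_0\le Cg|m|$.

There are two contributions to $\mathcal R_j\mathcal B_j-\mathcal B_{j+1}$.

1. *Orders above $N$.* By (S10), $\mathcal R_j\mathcal B_j$ is analytic and bounded for $|\zeta|\le cg^\delta$. By Cauchy's estimate, its terms beyond order $N$ sum to at most $Cg^{(1-\delta)(N+1)}=Cg^{N+3/4}$.
2. *The mass.* Up to order $N$, the two expressions consist of the same finitely many graphs, with massive and massless lines respectively. Replace the lines one at a time and use (S7). The difference is at most $Cg^{1-\delta}|m|/\lambda_j$.

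Since $g^N\le|m|$, (S5) gives

$$e_{j+1}\le KMe_j+Cg^{3/4}|m|M^j,$$

as long as $\mathcal A_j$ lies in the ball where (S5) holds. Now $|m|M^J\le1$, and $K^J\le|m|^{-1/(4N)}\le g^{-1/4}$. Therefore

$$e_j\le C(j+1)K^jM^j|m|\,g^{3/4}\le Cg^{1/2}\log g^{-1}\qquad(j\le J). \tag{S11}$$

Also $\|\mathcal B_j\|_j\le Cg^{1-\delta}$. For small $g$, every $\mathcal A_j$ thus stays in the ball, by induction.

**Spectral gap:** For the last integration, use (S4) with $\xi$ a small multiple of $|m|$. Again $\alpha\le C/\lambda_J$, so the series converges. Since $G=\sum_jP_j\Gamma_jP_j$, setting $\psi=0$ afterwards gives $\mathcal W(|m|\eta)$, where

$$\mathcal W(\eta)=-\log\int d\mu_G(\phi)\,e^{-\mathcal A(\phi+\eta)} .$$

Each kernel of $\mathcal W$ is therefore analytic in $|z|<2$, with $|\mathcal W_l|_{c|m|}$ bounded uniformly in $\beta$.

Connected correlation functions are obtained by attaching $G$ to the legs of $\mathcal W_l$, and adding $G$ itself for $l=2$. These identities hold order by order in $z$. At finite $L$ and $\beta$, the true correlations are ratios of entire functions whose denominator is positive for real $z$. They therefore agree with the convergent series on $[0,1]$.

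It follows that every connected function is bounded by a $\beta$-independent constant times $e^{-c|m|\,{\rm diam}}$. We pass from this to the gap as in Ref. [10]. Any operator $O$ is a polynomial in the fields. Its truncated correlation is a finite sum of products of connected functions, each product having a factor that joins the two times. Hence

$$|\langle O(\tau)O^\dagger\rangle_\beta-|\langle O\rangle_\beta|^2|\le C_{O,m}\,e^{-c|m|\tau},\qquad0<\tau<\beta/2 .$$

Choose $O=|\Psi_0\rangle\langle\Psi_1|$, where $\Psi_0$ is a ground state and $\Psi_1$ is an orthogonal eigenstate, both of definite particle number. As $\beta\to\infty$, the left side tends to $e^{-\tau(E_1-E_0)}$ divided by the ground-state degeneracy. So $E_1-E_0\ge c|m|$. The ground state is thus unique and gapped for all $z\in[0,1]$ and all twists.

**Hall conductance:** The ground-state projector is continuous in $(z,\boldsymbol\theta)$. Its Chern number and particle number are integers, so they equal their values at $z=0$. At $B=0$ this gives $\chi=2$ for $m<0$ and $\chi=0$ for $m>0$.

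For the particle number we use the free Středa formula [13]: while a gap stays open, the density below it is linear in $B$, with slope equal to the Chern number divided by $2\pi$. By Sec. I the gap of $h$ stays open, so the density in the plane is $1+\chi B/2\pi$.

The Fermi projector on the torus is the image sum of the one in the plane. The particle number therefore differs from $L^2(1+\chi B/2\pi)$ by at most $CL^2e^{-c|m|L}<1$. Both numbers are integers, so they are equal. This completes the proof of Theorem 1. ∎

## IV. Hall response in the infinite system

**Removing irregular sites:** We use the Moser-Tardos theorem [17] in the following form. Suppose that finitely many bad events depend on independent variables. Let each have probability at most $p_0$ and share variables with at most $d$ others, and suppose $p_0\le y(1-y)^d$ for some $y\in(0,1)$. Then repeatedly resampling the variables of an event that occurs leads to a configuration in which none occurs. Each event is resampled at most $y/(1-y)$ times in expectation.

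Apply this to the events "$x$ is irregular", with $p_0=\exp(-\varepsilon^{-\kappa})$, $d=(4R+1)^2$ and $y=2p_0$. Starting from $v$, we obtain a potential $v'$ that is regular everywhere. In expectation it differs from $v$ on at most $3p_0(2R+1)^2L^2$ sites. The corresponding Hamiltonians at $\mu=0$ satisfy

$$\mathbb E\|\hat H-\hat H'\|\le CR^2p_0L^2 .$$

**Středa response:** By Theorem 1, the ground states of $\hat H'\pm\varepsilon|m|\hat{\mathcal N}$ both have particle number $\mathcal N_0=L^2(1+\chi B/2\pi)$. Since $\hat H'$ commutes with $\hat{\mathcal N}$, this gives the operator inequality

$$\hat H'-E_0'\ge\varepsilon|m|\,|\hat{\mathcal N}-\mathcal N_0| ,$$

where $E_0'$ is the ground-state energy of $\hat H'$. In any ground state of $\hat H$, the variational principle gives $\langle\hat H'\rangle-E_0'\le2\|\hat H-\hat H'\|$. Therefore

$$\frac{\mathbb E\langle|\hat{\mathcal N}-\mathcal N_0|\rangle}{L^2}\le\frac{CR^2}{\varepsilon|m|}\exp(-\varepsilon^{-\kappa}),$$

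uniformly in $L$. The prefactor is bounded by a power of $1/\varepsilon$ and is absorbed by decreasing $\kappa$. This proves Theorem 2. ∎
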